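\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\hat 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Separable states square the length of random access codes with finite randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separable states can be simulated with shared randomness, but the simulation may need larger systems than the states themselves.
Bobby and Paterek used this to show that two separable qubits outperform two correlated bits in random access codes for two and three input bits.
Here we treat every dimension and every input length.
A shared state and a one-bit message allow any of $n$ bits to be guessed with worst-case probability above $\frac12$ if and only if the operator Schmidt rank of the state is at least $n$.
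Separable states of local dimension $d$ thereby reach $n=d^2$, whereas classical sources of the same size stop at $n=d$.
For all $n\le d^2$ we determine the optimal bias over states of Schmidt number at most $r$: up to universal constants it is $\min\{1,rd/n\}\sqrt{(d^2-n+d)/(d^2n)}$, and $r=1$ is the separable case.
For two separable qubits we raise the success probability of the $3\to1$ code from $0.596$ to $0.630$ and give a $4\to1$ code with success probability $0.580$. Such a code had been claimed to be impossible even with entanglement.
\end{abstract}

\section{Introduction}

Correlations distributed in advance help distant parties to communicate.
If classical correlations are free, a separable state adds nothing, because the parties can sample a product state from its decomposition and prepare it locally.
The situation changes when the size of the distributed systems is counted.
Bobby and Paterek~\cite{BP} compared two bits with two qubits as a resource for random access codes~\cite{ANTV,ALMO,PZ}.
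For three input bits they proved that no classical code beats a coin toss in the worst case, and they found a separable state that succeeds with probability $0.596$.
They left open whether other separable states or protocols do better, and which property of the state is responsible.

Later work on these codes concentrated on two qubits.
The performance of the protocols of Ref.~\cite{BP} on Bell diagonal states was related to superunsteerability~\cite{Jeb19}.
Kanjilal, Jebarathinam, Paterek and Home~\cite{KJPH} showed that an invertible $3\times3$ correlation matrix is sufficient for an advantage with three input bits, and argued that no two-qubit state helps with four.
It is also known that separable states can outperform shared randomness of equal dimension in Bell scenarios~\cite{DW}, where the size of the randomness can be witnessed by a matrix rank~\cite{dV}.
The operator Schmidt rank itself is a witness of quantum discord~\cite{DVB}, and has been studied as a resource for steering with bounded dimension~\cite{Jeb24}.

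The present work gives a necessary and sufficient condition for a state to assist a code of a given length.
It then determines, up to universal constants, how well the best separable state performs for every length and dimension, and how this improves with the Schmidt number.

\subsection{Random access codes}

In an $n\to1$ random access code (RAC) Alice holds a string $x\in\{\pm1\}^n$ and Bob holds an index $i$.
She sends him one classical bit $c=\pm1$, and he outputs a guess $b_i$ of $x_i$.
Their only common resource is one copy of a state $\rho$ on $\mathbb{C}^d\otimes\mathbb{C}^d$.
A classical source with $d$ values per party corresponds to a diagonal $\rho$.
We allow arbitrary local measurements, and accordingly we grant unlimited private randomness to the classical parties as well.
The classical parties of Ref.~\cite{BP} have no private randomness, so in Section~\ref{sec:ex} we also give two-qubit codes that use none.

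We first show that classical codes exist exactly for $n\le d$.
Next we prove that separable states extend this range to $n\le d^2$, and we find their optimal bias.
Finally we turn to explicit examples.

\section{Finite classical randomness}

We measure the quality of a code by its worst-case bias $\eps$, defined by
\begin{equation}
P_{\min}=\min_{x,i}\Pr(b_i=x_i)=\tfrac12(1+\eps),
\end{equation}
and denote by $\eps(\rho,n)$ the largest bias attainable with $\rho$.
The operator, trace and Hilbert--Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.
An \emph{observable} is a Hermitian matrix $A$ with $\|A\|\le1$. It describes the measurement with effects $(\id\pm A)/2$.
For Hermitian $A,B$ we put $\langle A,B\rangle=\Tr\rho(A\otimes B)$.
The following normal form applies to classical and quantum sources alike.

\begin{lemma}\label{lem:normal}
Let $\eps>0$. Then $\eps(\rho,n)\ge\eps$ if and only if there are observables $A_x$ and $B_i$ with
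\begin{equation}\label{eq:normal}
\langle A_x,B_i\rangle=\eps x_i\qquad\text{for all }x,i.
\end{equation}
In that case the averages $\hat A_i=\E_x\,x_iA_x$ over uniform $x$ satisfy
\begin{equation}\label{eq:biorth}
\langle \hat A_i,B_j\rangle=\eps\,\delta_{ij},\qquad \sum_i\hat A_i^2\le\id .
\end{equation}
\end{lemma}

\begin{proof}
Given (\ref{eq:normal}), Alice sends the outcome of $A_x$ and Bob multiplies it by the outcome of $B_i$.

Conversely, in a general protocol Alice sends the outcome $c$ of an observable $A'_x$, and Bob outputs the outcome of an observable $B_{i,c}$.
With $B_i=(B_{i,+}-B_{i,-})/2$, his mean output is
\[
\tfrac12\langle\id,B_{i,+}+B_{i,-}\rangle+\langle A'_x,B_i\rangle .
\]
The first term does not depend on $x$. If the bias is at least $\eps$, the observable $A''_x=(A'_x-A'_{-x})/2$ therefore satisfies $x_i\langle A''_x,B_i\rangle\ge\eps$.
The set $K=\{(\langle A,B_i\rangle)_{i\le n}:A\text{ an observable}\}$ is compact and convex.
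For $w\in\mathbb{R}^n$, choosing $x$ to be the signs of $w$ gives $\max_{z\in K}w\cdot z\ge\eps\sum_i|w_i|$.
No hyperplane can then separate a point of the cube $[-\eps,\eps]^n$ from $K$. Hence $K$ contains the cube, which gives (\ref{eq:normal}).

The first relation in (\ref{eq:biorth}) follows by averaging. The second follows from
$0\le\E_x(A_x-\sum_ix_i\hat A_i)^2=\E_xA_x^2-\sum_i\hat A_i^2$.
\end{proof}

\begin{theorem}\label{th:cl}
The best classical $n\to1$ RAC with private randomness and a source of $d$ values per party has
(i) $P_{\min}=\frac12$ if $n>d$;
(ii) $P_{\min}\ge\frac12(1+\frac1n)$ if $n\le d$.
\end{theorem}

\begin{proof}
(i) For diagonal $\rho$ the bilinear form $\langle A,B\rangle$ depends only on the diagonals of $A$ and $B$, so its rank is at most $d$.
By (\ref{eq:biorth}), a positive bias requires rank at least $n$.

(ii) The parties share a uniform $j\in\{1,\dots,n\}$ and Alice sends $x_j$.
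Bob outputs the message if $i=j$ and tosses a coin otherwise.
\end{proof}

For $n=2$ the protocol in (ii) gives $\frac34$, which is optimal even with unlimited shared randomness~\cite{ALMO}.
The separable advantage for $n=2$ in Ref.~\cite{BP} thus depends on the absence of private coins.
The advantages for $n>d$ established below do not.

\section{Finite quantum randomness}

The \emph{operator Schmidt rank} of $\rho$ is the least number of product operators whose sum is $\rho$.
It equals the rank of the real bilinear form $\langle\cdot,\cdot\rangle$ and is at most $d^2$.

\begin{theorem}\label{th:rank}
A state assists an $n\to1$ RAC with $P_{\min}>\frac12$ if and only if its operator Schmidt rank is at least $n$.
\end{theorem}

\begin{proof}
Necessity follows from (\ref{eq:biorth}).
If the rank is at least $n$, there are Hermitian $C_i,B_j$ with $\langle C_i,B_j\rangle=\delta_{ij}$ for $i,j\le n$, and after rescaling $\|B_j\|\le1$.
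Then $A_x=\eps\sum_ix_iC_i$ with $\eps=1/\sum_i\|C_i\|$ satisfies (\ref{eq:normal}).
\end{proof}

This is a dimension count in the spirit of Refs.~\cite{HINRY,INRY}, which treat codes with a quantum message and no shared state.
A state with zero discord on either side has rank at most $d$~\cite{DVB}, so discord is necessary for $n>d$.
It is not sufficient: $\frac12(\proj{00}+\proj{{+}{+}})$ has discord, but its rank is two and it assists no $3\to1$ code.
On the other hand, Bell diagonal states correlated along exactly two axes, a case left open in Ref.~\cite{KJPH}, have rank three and do assist one.

The rank does not tell us how large the bias is. That is the content of our main result.
Recall that a state has \emph{Schmidt number} at most $r$ if it is a mixture of pure states with at most $r$ nonzero Schmidt coefficients~\cite{TH}.
The case $r=1$ is that of separable states.
Let $\eps_r(n,d)$ be the maximum of $\eps(\rho,n)$ over such states on $\mathbb{C}^d\otimes\mathbb{C}^d$.
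By Theorem~\ref{th:rank} it vanishes for $n>d^2$.

\begin{theorem}\label{th:main}
There is a universal constant $\kappa>0$ such that for all $d\ge2$, $1\le r\le d$ and $1\le n\le d^2$,
\begin{equation}\label{eq:main}
\kappa F\le\eps_r(n,d)\le23F,\qquad
F=\min\Big\{1,\frac{rd}{n}\Big\}\sqrt{\frac{d^2-n+d}{d^2\,n}} .
\end{equation}
\end{theorem}

For separable states there are thus three regimes:
\begin{equation}\label{eq:regimes}
\eps_1(n,d)=
\begin{cases}
\Theta(n^{-1/2}), & n\le d,\\
\Theta(d\,n^{-3/2}), & d<n\le d^2/2,\\
\Theta\big(d^{-3}\sqrt{d^2-n+d}\,\big), & d^2/2<n\le d^2 .
\end{cases}
\end{equation}
In the last two the classical bias is zero.
The rest of this section proves Theorem~\ref{th:main}. Throughout, $k=d^2-n$.

\subsection{Limits on the bias}

Let $\rho$ have Schmidt number at most $r$ and marginals $\rho_a,\rho_b$, and suppose that (\ref{eq:normal}) holds with $\eps>0$.
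We prove three bounds:
\begin{equation}\label{eq:three}
\text{(i) }\ \eps\le\frac1{\sqrt n},\qquad
\text{(ii) }\ \eps\le\frac{rd}{n^{3/2}},\qquad
\text{(iii) }\ \eps\le\frac{8rd\sqrt{k+d}}{n^2}.
\end{equation}
They imply the upper bound in (\ref{eq:main}).
For $n\le d^2/2$, (i) and (ii) give $\eps\le\sqrt2F$.
For $n>d^2/2$ we have $rd/n\le2\min\{1,rd/n\}$ and $1/n\le\sqrt2/(d\sqrt n)$, so (iii) gives $\eps\le16\sqrt2F\le23F$.

\paragraph{Bound (i).}
This bound is known~\cite{PZ}.
The Cauchy--Schwarz inequality gives $\eps^2=\langle\hat A_i,B_i\rangle^2\le\Tr\rho_a\hat A_i^2$, and we sum over $i$ using (\ref{eq:biorth}).

\paragraph{The filtered correlation matrix.}
For the other two bounds we apply the estimate behind the realignment criterion~\cite{realign} after a local filter.
Let $\sigma$ be either $\rho_a$ or $\id$. With inverses taken on the supports, define
\[
\tilde\rho=(\sigma\otimes\rho_b)^{-1/4}\,\rho\,(\sigma\otimes\rho_b)^{-1/4},\qquad
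R_{\alpha\beta}=\Tr\tilde\rho\,(E_\alpha\otimes E_\beta),
\]
where $\{E_\alpha\}$ is a Hilbert--Schmidt orthonormal basis of Hermitian matrices.
The operator $\tilde\rho$ is a sum of terms $\proj\phi$ with Schmidt decompositions $\ket\phi=\sum_{j\le r}\mu_j\ket{u_j}\ket{v_j}$.
Each product $\ket{u_j}\bra{u_l}\otimes\ket{v_j}\bra{v_l}$ gives a rank-one matrix of trace norm one.
So $\proj\phi$ contributes at most $(\sum_j\mu_j)^2\le r\langle\phi|\phi\rangle$ to $\|R\|_1$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:R}
\|R\|_1\le r\Tr\rho\,(\sigma^{-1/2}\otimes\rho_b^{-1/2})\le r\sqrt{d\,\Tr\rho_a\sigma^{-1}}\le
\begin{cases} rd,&\sigma=\rho_a,\\ r\sqrt d,&\sigma=\id.\end{cases}
\end{equation}

Suppose that Hermitian $C_1,\dots,C_n$ satisfy $\langle C_i,B_j\rangle=\delta_{ij}$.
Let $X$ and $Y$ be the $d^2\times n$ matrices whose columns are the coordinates of $\sigma^{1/4}C_i\sigma^{1/4}$ and of $\rho_b^{1/4}B_j\rho_b^{1/4}$.
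Then $X^TRY=\id$.
For a state $\omega$ with eigenvalues $\omega_l$ and a Hermitian $H$ written in its eigenbasis,
\begin{equation}\label{eq:kms}
\|\omega^{1/4}H\omega^{1/4}\|_2^2=\sum_{l,m}\sqrt{\omega_l\omega_m}\,|H_{lm}|^2\le\Tr\omega H^2 .
\end{equation}
In particular, the columns of $Y$ have length at most one.
Write $X=PX_0$ and $Y=QY_0$, where $P,Q$ have $n$ orthonormal columns, and let $R_0=P^TRQ$.
We obtain an identity between $n\times n$ matrices,
\begin{equation}\label{eq:factor}
X_0^TR_0Y_0=\id .
\end{equation}
Here $X_0,Y_0$ have the same column lengths as $X,Y$.
The $j$th largest singular value of $R_0$ is at most the $j$th largest singular value $s_j$ of $R$.

\paragraph{Bound (ii).}
Take $\sigma=\rho_a$ and $C_i=\hat A_i/\eps$.
By (\ref{eq:biorth}) and (\ref{eq:kms}), $\|X_0\|_2\le1/\eps$ and $\|Y_0\|_2\le\sqrt n$.
Since $R_0^{-1}=Y_0X_0^T$,
\begin{equation}\label{eq:sing}
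\sum_{j=1}^n\frac1{s_j}\le\|R_0^{-1}\|_1\le\|Y_0\|_2\|X_0\|_2\le\frac{\sqrt n}{\eps}.
\end{equation}
The left side is at least $n^2/\|R\|_1\ge n^2/(rd)$, which proves (ii).

\paragraph{Bound (iii).}
The matrices $M_j=\Tr_b\rho(\id\otimes B_j)$ are linearly independent by (\ref{eq:biorth}).
Their real span $V$ thus has codimension $k$ among Hermitian matrices.
Let $C_i\in V$ be the dual basis, so that $\langle C_i,B_j\rangle=\Tr C_iM_j=\delta_{ij}$, and take $\sigma=\id$.
We take determinants in (\ref{eq:factor}), using Hadamard's inequality for $X_0,Y_0$ and the arithmetic--geometric mean inequality for the singular values of $R_0$.
This gives $1\le(r\sqrt d/n)^n\prod_i\|C_i\|_2$, and hence
\begin{equation}\label{eq:dual}
\sum_i\|C_i\|_2\ge\frac{n^2}{r\sqrt d}.
\end{equation}

By (\ref{eq:normal}), the orthogonal projection of $A_x$ onto $V$ is $\eps\sum_ix_iC_i$.
Let $\Pi$ be the projection onto $V^\perp$.
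For a pure state $\psi=\proj\psi$ choose $x_i$ to be the sign of $\Tr C_i\psi$.
As $\|A_x\|_2\le\sqrt d$,
\begin{equation}\label{eq:test}
\eps\sum_i|\Tr C_i\psi|=\Tr A_x\psi-\Tr A_x\Pi(\psi)\le1+\sqrt d\,\|\Pi(\psi)\|_2 .
\end{equation}
We average this over uniformly random $\psi$.
For Hermitian $C$ one has $\E(\Tr C\psi)^2=[\Tr C^2+(\Tr C)^2]/[d(d+1)]$.
Summing over an orthonormal basis of $V^\perp$ gives $\E\|\Pi(\psi)\|_2^2\le(k+d)/[d(d+1)]$.
The mean of the right side of (\ref{eq:test}) is therefore at most $2\sqrt{(k+d)/d}$.

For the left side we use a fourth-moment argument, as in Ref.~\cite{AE}.
Let $g$ be a complex Gaussian vector with identity covariance and put $Z=\bra gC\ket g$, so that $\E|Z|=d\,\E|\Tr C\psi|$.
The variable $Z$ is a combination of independent exponential variables of mean one, with the eigenvalues of $C$ as coefficients.
Its mean is $\Tr C$, its variance is $\|C\|_2^2$, and its fourth central moment is $3\|C\|_2^4+6\Tr C^4\le9\|C\|_2^4$.
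Thus
\[
(\E Z^4)^{1/4}\le|\Tr C|+\sqrt3\,\|C\|_2\le2(\E Z^2)^{1/2},
\]
and H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\|C\|_2/4$.
Consequently
\[
\frac{\eps}{4d}\sum_i\|C_i\|_2\le2\sqrt{\frac{k+d}{d}},
\]
which together with (\ref{eq:dual}) proves (iii).

\subsection{The assisting states}

Our codes divide each local system into a classical label with $L$ values and a quantum block of dimension $q$, where $Lq\le d$.
A \emph{block matrix} is a Hermitian block-diagonal matrix with $L$ blocks of size $q$.
Block matrices form a real space of dimension $N=Lq^2$. We give it the inner product $\tau(HW)$, where $\tau$ always denotes the trace normalised by $\tau(\id)=1$.

\begin{lemma}\label{lem:block}
Suppose that block matrices $H_x,W_i$ of norm at most one satisfy $x_i\,\tau(H_xW_i)\ge\eta>0$ for all $x\in\{\pm1\}^n$ and $i\le n$.
Then $\eps_r(n,d)\ge\frac14\min\{1,r/q\}\,\eta$.
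\end{lemma}

\begin{proof}
Let $t=\min\{r,q\}$ and $\ket{\Phi_t}=t^{-1/2}\sum_{j\le t}\ket{jj}$.
Averaging this state over the unitaries $U\otimes\bar U$ on $\mathbb{C}^q\otimes\mathbb{C}^q$ gives the isotropic state~\cite{TH}
\[
\omega=v\proj{\Phi_q}+(1-v)\frac{\id}{q^2},\qquad v=\frac{tq-1}{q^2-1}\ge\frac t{2q},
\]
where we set $v=1$ if $q=1$.
Its Schmidt number is at most $r$, and
\begin{equation}\label{eq:iso}
\Tr\omega(A\otimes W^T)=v\,\tau(AW)+(1-v)\,\tau(A)\tau(W).
\end{equation}
For a $q\times q$ observable $H$, the matrix $A=\frac12[H-(1-v)\tau(H)\id]$ is an observable with $\tau(A)=\frac v2\tau(H)$.
For this $A$ the right side of (\ref{eq:iso}) equals $\frac v2\tau(HW)$.

Now let the parties share a uniform label and the state $\omega$.
Define $A_x$ from $H_x$ in this way block by block, and let $B_i=W_i^T$.
Then $x_i\langle A_x,B_i\rangle\ge v\eta/2$, so the product of the two outcomes has the claimed bias.
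\end{proof}

To find $H_x$ and $W_i$ we need two standard tools.
The first is the Sauer--Shelah lemma~\cite{SS}: a family of more than $\sum_{j<m}\binom Mj$ strings in $\{\pm1\}^M$ \emph{shatters} some set of $m$ coordinates, that is, it realises all $2^m$ patterns on them.
It will turn an encoding that works for many strings into one that works for all strings of a shorter length.

The second is a norm estimate. Let $G$ be a $q\times q$ Hermitian matrix whose coordinates in a $\tau$-orthonormal basis are independent standard Gaussians. Then
\begin{equation}\label{eq:gue}
\Pr(\|G\|>2sq)\le2\big(81\,e^{-s^2/2}\big)^q\qquad(s>0).
\end{equation}
Indeed, $\bra uG\ket u$ is a centred Gaussian of variance $q$ for each unit vector $u$.
The unit sphere has a $\frac14$-net of at most $9^{2q}$ points, and $\|G\|$ is at most twice the maximum of $|\bra uG\ket u|$ on the net.
In particular $\Pr(\|G\|\le8q)\ge0.94$ and $\E\|G\|=O(q)$.

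\subsection{$n\to1$ codes for $n\le d^2/64$}\label{sec:bulk}

Let $d_0$ be the largest power of two not exceeding $d$, and let $N$ be the least power of two with $N\ge16n$.
Since $16n\le d^2/4<d_0^2$, we have $N\le d_0^2$.
Put $q=\max\{1,N/d_0\}$ and $L=N/q^2$.
Both are integer powers of two, and
\begin{equation}\label{eq:param}
Lq\le d_0,\qquad N<32n,\qquad q\le\max\{1,64n/d\}.
\end{equation}
Let $W_1,\dots,W_N$ be the Pauli strings with factors $\id,\sigma_z$ on the $\log_2L$ label qubits and arbitrary factors on the $\log_2q$ block qubits.
They have norm one and form an orthonormal basis of the block matrices.
We select $n$ of them by a simple version of the principle that a large convex set has a coordinate projection containing a cube (see Ref.~\cite{Ver}).

Consider $G=\sum_ig_iW_i$ with independent standard Gaussians $g_i$.
By rotation invariance, its blocks are independent copies of the matrix in (\ref{eq:gue}), each multiplied by $\sqrt L$.
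Hence $\|G\|\le8\sqrt N$ with probability at least $0.94^L\ge0.94^N$.
The probability that at least $N/2$ of the $|g_i|$ are below $\frac1{25}$ is at most $2^N25^{-N/2}=0.4^N$.
Moreover $0.94^N-0.4^N\ge0.9^N$, because $N\ge16$.

The signs of the $g_i$ are uniform and independent of their magnitudes.
We can therefore fix magnitudes $a_i$ and a set $S$ of $M=N/2$ indices, with $a_i\ge\frac1{25}$ on $S$, such that at least $0.9^N2^N$ strings $y\in\{\pm1\}^N$ satisfy
\begin{equation}\label{eq:good}
\Big\|\sum_iy_ia_iW_i\Big\|\le8\sqrt N .
\end{equation}
These strings realise at least $0.9^N2^{N/2}=1.62^M$ patterns on $S$.
As $n\le M/8$, we have $\sum_{j<n}\binom Mj\le(8e)^{M/8}<1.5^M$.
So they shatter $n$ coordinates of $S$, which we relabel $1,\dots,n$.

For each input $x$ choose a string $y$ that extends $x$ and satisfies (\ref{eq:good}), and let $H_x=\sum_iy_ia_iW_i/(8\sqrt N)$.
Then $x_i\tau(H_xW_i)\ge1/(200\sqrt N)$ for all $i\le n$.
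Lemma~\ref{lem:block} and (\ref{eq:param}) give
\[
\eps_r(n,d)=\Omega\big(\min\{1,rd/n\}\,n^{-1/2}\big).
\]
Since $k+d\le2d^2$, this is the lower bound of Theorem~\ref{th:main} in the present range.

\subsection{$n\to1$ codes for $n>d^2/64$}

Here we take $L=1$, $q=d$ and $N=d^2$.
We may have to keep nearly all the basis elements, so we need a basis that behaves well on every subset.

\begin{lemma}\label{lem:basis}
There is a universal constant $\gamma$ such that for every $d\ge2$ the Hermitian $d\times d$ matrices have a $\tau$-orthonormal basis $W_1,\dots,W_N$ with
\[
f_S:=\E_y\Big\|\sum_{i\in S}y_iW_i\Big\|\le\gamma\sqrt{|S|}
\qquad\text{for all }S\subseteq\{1,\dots,N\},
\]
where the $y_i$ are independent uniform signs. In particular $\|W_i\|\le\gamma$.
\end{lemma}

\begin{proof}
Rotate a fixed orthonormal basis by a Haar random $O\in SO(N)$.
For fixed $y$ and nonempty $S$, the matrix $|S|^{-1/2}\sum_{i\in S}y_iW_i$ is uniform on the unit sphere.
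It is thus distributed as the direction of the Gaussian matrix in (\ref{eq:gue}), whose length is independent of its direction and has mean at least $\sqrt{2/\pi}\,d$.
It follows that $\E_Of_S\le\gamma_0\sqrt{|S|}$ with $\gamma_0$ universal.

Since $\|H\|\le\sqrt{d\,\tau(H^2)}$, averaging over $y$ gives $|f_S(O)-f_S(O')|\le\sqrt d\,\|O-O'\|_2$.
A function on $SO(N)$ with Lipschitz constant $\Lambda$ in this norm exceeds its mean by $u$ with probability at most $\exp[-(N-2)u^2/(24\Lambda^2)]$~\cite[Theorem 5.17]{Meckes}.
As $N-2\ge d^2/2$, we get $f_S>(\gamma_0+12)\sqrt{|S|}$ with probability at most $e^{-3d|S|}$.
There are at most $d^{2j}\le e^{dj}$ sets of size $j$, and $\sum_{j\ge1}e^{-2dj}<1$.
So some rotation works for all $S$ with $\gamma=\gamma_0+12$.
\end{proof}

Fix such a basis. We claim that there are $n$ indices such that every sign pattern $x$ on them extends to a vector $z\in\mathbb{R}^N$ with
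\begin{equation}\label{eq:extend}
\Big\|\sum_iz_iW_i\Big\|=O\Big(\frac{d^2}{\sqrt{k+d}}\Big).
\end{equation}
If $k<d$, take any $n$ indices and extend by zeros. The norm is then at most the Hilbert--Schmidt norm $\sqrt{dn}\le d^{3/2}$, as required.

For $k\ge d$ we iterate the Sauer--Shelah lemma.
The iteration is due to Szarek and Talagrand~\cite{ST} and, in this form, to Giannopoulos~\cite{Gia}, who used it for Euclidean norms.
Start with $S_0=\{1,\dots,N\}$.
By Markov's inequality, at least two thirds of the sign patterns $y$ on $S_j$ satisfy $\|\sum_{i\in S_j}y_iW_i\|\le3\gamma\sqrt{|S_j|}$.
These patterns shatter a set $I_j\subseteq S_j$ with $|I_j|\ge|S_j|/2$.
Put $S_{j+1}=S_j\setminus I_j$, so that $|S_j|\le2^{-j}N$ for all $j$.
By convexity, every vector in $[-1,1]^{I_j}$ extends to a vector $y\in[-1,1]^{S_j}$ with
\begin{equation}\label{eq:step}
\Big\|\sum_{i\in S_j}y_iW_i\Big\|\le3\gamma\,2^{-j/2}\sqrt N .
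\end{equation}
Let $m$ be the least integer with $2^m\ge N/k$.
The complement of $S_m$ has at least $N-k=n$ elements, and we choose our $n$ indices there.

Given $x$, let $w^{(0)}$ be its extension by zeros.
Suppose that $w^{(j)}$ is supported on $S_j$ and has entries of modulus at most $2^j$.
Apply (\ref{eq:step}) to the restriction of $2^{-j}w^{(j)}$ to $I_j$, call the extension $y^{(j)}$, and put $w^{(j+1)}=w^{(j)}-2^jy^{(j)}$.
This vector is supported on $S_{j+1}$ and has entries of modulus at most $2^{j+1}$, so the construction continues.
The vector $z=\sum_{j<m}2^jy^{(j)}=w^{(0)}-w^{(m)}$ agrees with $x$ on the chosen indices. Since $2^m<2N/k$,
\[
\Big\|\sum_iz_iW_i\Big\|\le3\gamma\sqrt N\sum_{j<m}2^{j/2}\le\frac{11\gamma N}{\sqrt k}.
\]
This proves (\ref{eq:extend}).

Let $H_x$ be $\sum_iz_iW_i$ divided by the bound in (\ref{eq:extend}), and use $W_i/\gamma$ for Bob.
Lemma~\ref{lem:block} applies with $\eta=\Omega(\sqrt{k+d}/d^2)$ and gives $\eps_r(n,d)=\Omega(r\sqrt{k+d}/d^3)$.
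In the present range $F\le r\sqrt{k+d}/n^{3/2}\le512\,r\sqrt{k+d}/d^3$.
This completes the proof of Theorem~\ref{th:main}. \qed

\section{Examples}\label{sec:ex}

The codes above were obtained by probabilistic arguments, but the longest ones can be written down.
Let $d=2^m$ and let $W_1=\id,W_2,\dots,W_{d^2}$ be the Pauli strings.
The parties share the separable isotropic state, which has $v=1/(d+1)$, and use
\[
A_x=\eps\Big(x_1\id+(d+1)\sum_{i\ge2}x_iW_i\Big),\qquad B_i=W_i^T .
\]
Equation (\ref{eq:iso}) gives $\langle A_x,B_i\rangle=\eps x_i$.
A traceless Hermitian $H$ satisfies $\|H\|^2\le(1-1/d)\Tr H^2$, so $\|\sum_{i\ge2}x_iW_i\|\le(d-1)\sqrt{d+1}$.
All the $A_x$ are therefore observables for
\begin{equation}
\eps=\frac1{1+(d^2-1)\sqrt{d+1}} .
\end{equation}
This is a $4^m\to1$ code with $m$ qubits per party, and by (\ref{eq:regimes}) its bias is optimal for separable states up to a constant.
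For $m=1$ it is a $4\to1$ code with $P_{\min}=\frac12\big(1+\frac1{1+3\sqrt3}\big)>0.580$.

This contradicts the claim of Ref.~\cite{KJPH} that no two-qubit state assists a $4\to1$ code, which is asserted there for general two-outcome measurements.
The reduction given there to the impossibility of encoding four bits in one qubit~\cite{HINRY} retains only Bob's qubit, which has three parameters.
Bob also holds the message, and its mean is a fourth parameter.
The claim does hold if all of Alice's observables are traceless, since the proof of Lemma~\ref{lem:normal} can then be carried out in a three-dimensional space.

Private randomness is not needed for a $4\to1$ code. Consider
\begin{equation}\label{eq:four}
\rho=\frac14\Big[\id\otimes\id+\frac15\sum_{j=1}^3\big(\sigma_j\otimes\id+\id\otimes\sigma_j-\sigma_j\otimes\sigma_j\big)\Big].
\end{equation}
Rotating the direction $(1,1,1)$ to the $z$ axis on both sides, one finds that $20\rho$ has eigenvalues $4\pm2\sqrt3,\,4,\,8$ and that its partial transpose has eigenvalues $0,6,6,8$.
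Hence $\rho$ is a separable state~\cite{HHH}.
Table~\ref{tab} gives a code in which each party either measures a spin component or ignores the qubit.
It has $P_{\min}=\frac12\big(1+\frac1{5\sqrt{11}}\big)>0.530$.

\begin{table}[h]
\centering
\caption{\label{tab} A $4\to1$ code for the state (\ref{eq:four}) without private randomness.
Bob uses $(B_1,B_2,B_3,B_4)=(\sigma_1,\sigma_2,\sigma_3,\id)$ and multiplies his outcome by the message.
The remaining inputs follow by permuting the first three coordinates and setting $A_{-x}=-A_x$.}
\medskip
\begin{tabular}{ccc}
\hline\hline
$x$ & $A_x$ & $(\langle A_x,B_i\rangle)_{i\le4}$\\
\hline
$(+,+,+,+)$ & $\id$ & $(1,1,1,5)/5$\\
$(+,+,-,+)$ & $(-\sigma_1-\sigma_2+3\sigma_3)/\sqrt{11}$ & $(1,1,-3,1)/(5\sqrt{11})$\\
$(+,-,-,+)$ & $(-\sigma_1+\sigma_2+\sigma_3)/\sqrt3$ & $(1,-1,-1,1)/(5\sqrt3)$\\
$(-,-,-,+)$ & $(\sigma_1+\sigma_2+\sigma_3)/\sqrt3$ & $(-1,-1,-1,3)/(5\sqrt3)$\\
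\hline\hline
\end{tabular}
\end{table}

The mean of the message also improves the $3\to1$ code, again without private randomness.
Let $\lambda=1/(1+2\sqrt2)$.
The source picks $\vec e$ uniformly from $\{\pm\hat x,\pm\hat y\}$. It gives Bob the pure state with Bloch vector $\vec e$, and Alice the one with Bloch vector $\sqrt{1-\lambda}\,\vec e+\sqrt\lambda\,\hat z$.
The shared state is
\[
\rho=\frac14\Big[\id\otimes\id+\sqrt\lambda\,\sigma_3\otimes\id+\frac{\sqrt{1-\lambda}}2(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)\Big].
\]
Alice measures the spin component $A_x=\sqrt{(1-\lambda)/2}\,(x_1\sigma_1+x_2\sigma_2)+\sqrt\lambda\,x_3\sigma_3$, and Bob uses $(B_1,B_2,B_3)=(\sigma_1,\sigma_2,\id)$.
The bias is $(1-\lambda)/(2\sqrt2)=\lambda$ for the first two bits and $\lambda$ for the third.
Thus $P_{\min}=\frac12(1+\lambda)>0.630$, compared with $0.596$ in Ref.~\cite{BP}.

Inequality (\ref{eq:sing}) limits any further improvement.
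For a separable two-qubit state and $\sigma=\rho_a$, (\ref{eq:R}) gives $\sum_js_j\le2$.
Also $s_1\ge1$, because $\langle\id,\id\rangle=1$ and $\rho_a^{1/2},\rho_b^{1/2}$ have unit Hilbert--Schmidt norm.
For $n\ge2$ it follows that
\[
\sum_{j\le n}\frac1{s_j}\ge\frac1{s_1}+\frac{(n-1)^2}{2-s_1}\ge1+(n-1)^2,
\]
since the middle expression increases with $s_1$ on $[1,2)$.
Hence $\eps_1(n,2)\le\sqrt n/[1+(n-1)^2]$.
Over all separable two-qubit states and all protocols, the optimal success probabilities satisfy
\begin{equation}
0.630<P^{3\to1}_{\min}<0.674,\qquad 0.580<P^{4\to1}_{\min}\le0.6,
\end{equation}
and they equal $\frac12$ for $n\ge5$.

As a last example consider long inputs.
The concatenated code of Ref.~\cite{BP} uses $n-1$ qubits per party when $n$ is a power of two.
With separable Werner states its bias is at most $(3\sqrt2)^{-\log_2n}<n^{-2}$.
By (\ref{eq:regimes}), a separable state of only $\lceil\frac12\log_2n\rceil+1$ qubits per party gives a bias of order $1/n$, and no separable state of that size gives a larger order.

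\section{Conclusions}

The operator Schmidt rank of the shared state is exactly the largest number of bits that a one-bit random access code can carry with positive worst-case bias.
Replacing classical systems by separable quantum systems of the same dimension squares this number.
Theorem~\ref{th:main} gives the price of the additional length.
For $d\le n\le d^2/2$ the best separable state falls short of the best entangled state by a factor of order $n/d$, and a Schmidt number of order $n/d$ is necessary and sufficient to close the gap up to a constant.
For $n\le d/64$ the construction of Section~\ref{sec:bulk} has $q=1$ and is classical, so in that range no quantum state gains more than a constant factor.

We have not determined the sharp constants in Theorem~\ref{th:main}, nor the exact optima for two qubits.
It would be interesting to know whether the biases $1/(1+2\sqrt2)$ and $1/(1+3\sqrt3)$ are the best possible there, and to find explicit codes of optimal order for all lengths.

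\end{document}
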